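\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Subordination in complex time]{Subordination in complex time: optimal bounds and a pathwise Bochner formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gomilko and Tomilov, Bernstein functions $\psi$ preserve the class of negative generators $A$ of sectorially bounded holomorphic semigroups, together with the angle. We find the optimal order of the corresponding norm estimates. If $e^{-zA}$ grows like $(|z|/\re z)^\alpha$ in the right half-plane, then $e^{-z\psi(A)}$ grows at most like $(|z|/\re z)^{\max\{1,\alpha+1/2\}}$. The exponent is sharp for each $\alpha\ge0$, and we obtain a sharp bound for every doubling rate of growth. On a closed sector of half-angle $\theta$ the optimal loss is of order $1/\cos\theta$. We also extend Bochner's formula to complex time in a pathwise form. On the ray $\arg z=\theta<\pi/2$, the whole subordinate semigroup is an average, against one finite complex measure, of monotone time changes of the original semigroup on the rays $\arg z=\pm\theta$.
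\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the size and the structure of subordinate semigroups at complex times.

A Bernstein function $\psi$ is the Laplace exponent of a subordinator, that is, of an increasing L\'evy process $(S_t)_{t\ge0}$ with values in $[0,\infty]$. If $-A$ generates a bounded $C_0$-semigroup on a complex Banach space $X$, then so does $-\psi(A)$. The two semigroups are linked by the formula of Bochner and Phillips,
\begin{equation}\label{bochner}
e^{-t\psi(A)}f=\mathbb E\,e^{-S_tA}f,\qquad t\ge0,\quad f\in X,
\end{equation}
where $e^{-\infty A}:=0$; see \cite{Ph} and \cite[Chapter 13]{SSV}. Two features make \eqref{bochner} useful. It does not increase the bound of the semigroup. Moreover, a single measure on increasing paths serves for all $t$, so that estimates involving many times at once are inherited too. We ask what remains of these features when $t$ is complex.

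Kishimoto and Robinson \cite{KR} raised the question whether subordination preserves holomorphy. Berg, Boyadzhiev and deLaubenfels \cite{BBL} treated complete Bernstein functions, as well as semigroups of angle greater than $\pi/4$. The full answer is due to Gomilko and Tomilov \cite[Theorem 1.1]{GT}: if $(e^{-tA})_{t\ge0}$ is holomorphic in a sector and bounded on its proper subsectors, then so is $(e^{-t\psi(A)})_{t\ge0}$. A proof of holomorphy based on Yosida's criterion, without control of the angle, appeared in \cite{GT2}. Batty, Gomilko and Tomilov extended the theorem to a larger class of functions in \cite{BGT1}, and derived it from their Hardy--Sobolev calculus in \cite[Theorem 10.5]{BGT2}.

The proofs that keep the angle bound the resolvent of $\psi(A)$ in a sector through the resolvent of $A$ in a strictly larger one. Their constants blow up as the gap closes. They do not reach the boundary of the sector, and they do not identify the true rate of growth near the imaginary axis.

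To state our results, put
\[
M_A(N):=\sup\{\|e^{-zA}\|:\ |z|\le N\re z\},\qquad N\ge1 .
\]
The supremum is taken over the closed sector of half-angle $\theta=\arccos(1/N)$. For $N>1$ it is understood to be infinite if the semigroup has no bounded holomorphic extension to the interior of that sector. In these terms, the sectorial statement of \cite{GT} says that $M_{\psi(A)}(N)<\infty$ whenever $M_A(N')<\infty$ for some $N'>N$. Our first theorem gives the sharp form of this implication.

\begin{thm}\label{T1}
There is an absolute constant $C$ with the following property. If $-A$ generates a bounded $C_0$-semigroup on a Banach space and $\psi$ is a Bernstein function, then for every $N\ge1$,
\begin{align}
M_{\psi(A)}(N)&\le C\,N\sup_{1\le K\le 2N}\frac{M_A(K)}{\sqrt K},\label{growth}\\
M_{\psi(A)}(N)&\le C\,N\,M_A(N).\label{closed}
\end{align}
\end{thm}

Neither estimate can be improved in order, and the Gamma subordinator is extremal for all doubling rates of growth.

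\begin{thm}\label{T2}
Let $M:[1,\infty)\to[1,\infty)$ be nondecreasing, and suppose that $M(2K)\le L\,M(K)$ for some $L$ and all $K\ge 1$. Then there is a $C_0$-semigroup $(e^{-tA})_{t\ge0}$ on a Banach space such that $M_A\le M$ and, for $\psi(\lambda)=\log(1+\lambda)$,
\[
M_{\psi(A)}(N)\ge c\,N\sup_{1\le K\le 2N}\frac{M(K)}{\sqrt K},\qquad N\ge1,
\]
where $c>0$ depends only on $L$ and $M(1)$.
\end{thm}

The choice $M\equiv1$ shows that the factor $N=1/\cos\theta$ in \eqref{closed} has the right order. The choice $M(K)=K^\alpha$ gives the following statement.

\begin{cor}\label{C1}
Let $\alpha\ge0$. If $\|e^{-zA}\|\le M_0(|z|/\re z)^\alpha$ for $\re z>0$, then for every Bernstein function $\psi$,
\[
\|e^{-z\psi(A)}\|\le C\,2^\alpha M_0\Big(\frac{|z|}{\re z}\Big)^{\max\{1,\,\alpha+1/2\}},\qquad \re z>0.
\]
There is no $\alpha\ge0$ for which the exponent can be lowered.
\end{cor}

The hypothesis of Corollary \ref{C1} holds, for instance, for the heat semigroup on $L^1(\R^d)$ with $\alpha=d/2$. It underlies the multiplier calculi of Gal\'e and Pytlik \cite{GP} and of Kriegler and Weis \cite{KW}, where $\alpha+1/2$ occurs as a threshold of smoothness. Here it is attained without loss and uniformly in $\psi$ if $\alpha\ge1/2$. For $\alpha<1/2$ a different effect dominates, caused by slowly varying $\psi$.

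Our last theorem recovers the second feature of \eqref{bochner}. By a \emph{clock of angle $\theta$} we mean a function $\gamma(t)=e^{i\theta}s(t)$ or $\gamma(t)=e^{-i\theta}s(t)$, where $s:(0,\infty)\to[0,\infty]$ is nondecreasing. Exponentials are set equal to zero when $s(t)=\infty$.

\begin{thm}\label{T3}
Let $\theta\in(0,\pi/2)$ and let $\psi$ be a Bernstein function. There exist a complex measure $P$ on a measurable space $\Omega$ and clocks $(\gamma_\xi)_{\xi\in\Omega}$ of angle $\theta$, measurable in $\xi$ for each $t$, such that
\begin{equation}\label{scalarpath}
e^{-te^{i\theta}\psi(\lambda)}=\int_\Omega e^{-\lambda\gamma_\xi(t)}\,P(d\xi),\qquad t,\lambda>0,
\end{equation}
and $|P|(\Omega)\le C(\theta)$, where $C(\theta)$ depends on $\theta$ only. Whenever $M_A(1/\cos\theta)<\infty$, one has
\begin{equation}\label{path}
e^{-te^{i\theta}\psi(A)}f=\int_\Omega e^{-\gamma_\xi(t)A}f\,P(d\xi),\qquad t>0,\quad f\in X.
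\end{equation}
\end{thm}

The point is that $P$ does not depend on $t$. Hence inequalities that are stable under monotone changes of time, such as variation estimates, pass to the subordinate semigroup with no loss of angle (Corollary \ref{C2}). For $\theta=\pi/2$ the formula \eqref{scalarpath} is impossible unless $\psi$ is affine (Remark \ref{R1}). We do not determine the order of $C(\theta)$ in Theorem \ref{T3}, and we do not optimize the absolute constant in Theorem \ref{T1}.

From \cite{GT} we take the idea of comparing $\psi$ with its associated complete Bernstein function $\varphi$. We use it differently: at the frequency $x$ we replace $\psi$ by the \emph{tangent line} of $\varphi$ at $x$. An affine function only rescales and damps the semigroup, which is harmless even on the boundary of the sector. The error is governed by $x^2|\varphi''(x)|$, and it can be summed over all frequencies. The main theorem of \cite{GT} is not used in the proofs.

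Section \ref{S2} fixes the notation. Section \ref{S3} contains the decomposition of $e^{-z\psi}$ just described, and Section \ref{S4} sets up a calculus of measures on a closed sector. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}, respectively.

\section{Notations and generalities}\label{S2}

We write $\C_+=\{\re z>0\}$ and $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$. For $w\in\C_+$ let $\kappa(w)=|w|/\re w$, and let $\kappa(0)=1$. Then $\kappa(w+w')\le\max\{\kappa(w),\kappa(w')\}$. For $\zeta\neq0$ put $\jb\zeta=|\zeta|+|\zeta|^{-1}$, so that $\jb{\zeta\zeta'}\le\jb\zeta\jb{\zeta'}$. The operator $\zeta\,d/d\zeta$ is denoted by $\Theta$. On a ray $\zeta=re^{i\beta}$ it acts as $r\,d/dr$.

Once $\theta\in(0,\pi/2)$ is given, we put $\omega=\pi/2-\theta$ and $z_\pm=e^{\pm i\theta}$. Thus
\begin{equation}\label{rays}
z_\pm re^{\pm i\omega}=\pm ir,\qquad z_+re^{-i\omega}=r(\sin2\theta-i\cos2\theta).
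\end{equation}
In Sections \ref{S2}--\ref{S5}, constants implied by $\lesssim$ are absolute, apart from a dependence on the order of a derivative or on a power $m$. Only finitely many orders and powers occur.

Fix a large integer $n$ and define
\[
k(\zeta)=1-\big(1-(1+\zeta)^{-n}\big)^n,\qquad \chi=-\Theta k .
\]
Then $k(0)=1$. Both $k(\zeta)$ and $\zeta k(\zeta)$ are linear combinations of the functions $(1+\zeta)^{-j}$, $j\ge1$, hence Laplace transforms of functions in $L^1(0,\infty)$. Moreover,
\begin{equation}\label{chi}
|\Theta^j\chi(\zeta)|\lesssim\jb\zeta^{-n},\qquad \zeta\in\overline{\C}_+\setminus\{0\}.
\end{equation}
Our estimates lose a number of powers of $\jb\zeta$ which does not depend on $n$. We choose $n$, once and for all, so large that \eqref{chi} absorbs them.

If a $C_0$-semigroup has a bounded holomorphic extension to $\Sigma_\theta$, then the orbits of vectors from the domain of the generator are Lipschitz there. By density, the semigroup extends to a strongly continuous semigroup on $\overline\Sigma_\theta$ with the same bound. We always use this extension.

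\section{Bernstein functions}\label{S3}

Let $\psi$ be a Bernstein function with the L\'evy--Khintchine representation
\[
\psi(\lambda)=a+b\lambda+\int_{(0,\infty)}(1-e^{-s\lambda})\,\mu(ds),
\]
where $a,b\ge0$ and $\int\min\{s,1\}\,\mu(ds)<\infty$. Recall that $\psi(\overline\Sigma_\omega)\subset\overline\Sigma_\omega$ for $\omega\in(0,\pi/2)$, and that $\re\psi(\lambda)\ge\psi(\re\lambda)$ on $\C_+$ \cite[Section 3]{GT}. The associated complete Bernstein function from \cite{GT} is
\[
\varphi(x)=a+bx+\int\frac{sx}{1+sx}\,\mu(ds),\qquad x>0 .
\]
It is nondecreasing and concave, $\varphi\le\psi$, and $\varphi'(\infty)=b$. Its tangent line at $x$ is $\ell_x(\lambda)=V(x)+\varphi'(x)\lambda$, where
\[
V(x)=\varphi(x)-x\varphi'(x)=a+\int\Big(\frac{sx}{1+sx}\Big)^2\mu(ds).
\]
We shall abbreviate
\[
v=V(x),\qquad p=x\varphi'(x),\qquad q=xV'(x)=\int\frac{2(sx)^2}{(1+sx)^3}\,\mu(ds).
\]
Note that
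\begin{equation}\label{vpq}
v+p=\varphi(x),\qquad q\le2\min\{v,p\},\qquad \partial_x\ell_x(\lambda)=V'(x)(1-\lambda/x).
\end{equation}

The first lemma is a variant, with derivatives, of the comparison between $\psi$ and $\varphi$ in \cite[Section 3]{GT}.

\begin{lemma}\label{LD}
Let $D_x(\zeta)=\psi(x\zeta)-\ell_x(x\zeta)$. For $\zeta\in\overline\Sigma_\omega\setminus\{0\}$ and $j\ge0$,
\[
|\Theta^jD_x(\zeta)|\lesssim(\sin\theta)^{-j-1}\,q\,\jb\zeta^{j+2}.
\]
If $\mu$ is carried by $(0,1/x]$, then the factor $(\sin\theta)^{-j-1}$ can be omitted.
\end{lemma}

\begin{proof}
We have $D_x(\zeta)=\int d(sx,\zeta)\,\mu(ds)$, where
\[
d(u,\zeta)=1-e^{-u\zeta}-\frac{u^2}{(1+u)^2}-\frac{u\zeta}{(1+u)^2}.
\]
For $u\le1$, Taylor's formula gives $|\Theta^jd|\lesssim u^2\jb\zeta^{j+2}$. For $u\ge1$, we have $1-u^2/(1+u)^2\le 2/u$ and
\[
|\Theta^je^{-u\zeta}|\lesssim(1+u|\zeta|)^je^{-u|\zeta|\sin\theta}\lesssim(\sin\theta)^{-j-1}(u|\zeta|)^{-1},
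\]
so $|\Theta^jd|\lesssim(\sin\theta)^{-j-1}\jb\zeta/u$. Finally, $\min\{u^2,1/u\}\lesssim u^2/(1+u)^3$.
\end{proof}

Next we quantify the preservation of sectors.

\begin{lemma}\label{LR}
Let $z=e^{i\theta}$ and $r>0$, and put $g_\pm(r)=\re\big(z(1-\exp(-re^{\pm i\omega}))\big)$.
\begin{itemize}
\item[(i)] One has $g_+(r)\gtrsim\sin2\theta\,\min\{r^2,1\}$ and $g_-(r)\gtrsim\sin2\theta\,\min\{r,1\}$.
\item[(ii)] If $\theta\le\pi/4$ and $r\le1$, then $g_\pm(r)\gtrsim r^2$.
\item[(iii)] Let $\delta_+=v\sin2\theta$ and $\delta_-=(v+p)\sin2\theta$. For $\zeta=re^{\pm i\omega}$,
\[
\min\big\{\re(z\psi(x\zeta)),\ \re(z\ell_x(x\zeta))\big\}\gtrsim\delta_\pm\jb r^{-2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
As in \cite[Section 3]{GT}, we start from
\[
1-e^{-\zeta}=\frac2\pi\int_0^\infty\frac{1-\cos u}{\zeta+u^2/\zeta}\,du,\qquad\zeta\in\C_+ .
\]
The real part of $z\,\overline{(\zeta+u^2/\zeta)}$ equals $r\sin2\theta$ for $\zeta=re^{i\omega}$, and $u^2r^{-1}\sin2\theta$ for $\zeta=re^{-i\omega}$. Also $|\zeta+u^2/\zeta|\le r+u^2/r$. Keeping only $u\le r$ in the first case and only $u\ge r$ in the second, we obtain
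\[
g_+(r)\gtrsim\frac{\sin2\theta}{r}\int_0^r(1-\cos u)\,du,\qquad
g_-(r)\gtrsim r\sin2\theta\int_r^\infty\frac{1-\cos u}{u^2}\,du .
\]
This proves (i). Integration along the two rays gives
\[
g_+(r)=\int_0^re^{-u\sin\theta}\sin(u\cos\theta)\,du,\qquad
g_-(r)=\int_0^re^{-u\sin\theta}\sin(2\theta+u\cos\theta)\,du .
\]
Under the assumptions of (ii) the arguments of both sines lie in $[u/\sqrt2,\pi/2+1]$, and (ii) follows.

For (iii), integrate (i) against $\mu$, and use \eqref{rays} and $2\cos\theta\ge\sin2\theta$ for the affine terms. On the upper ray both real parts are $\gtrsim\delta_+\min\{r^2,1\}$. On the lower ray both are $\gtrsim\delta_-\min\{r,1\}$.
\end{proof}

We now decompose $e^{-z\psi}$ in two ways. Below $e^{-z\infty}=0$ for $z\in\C_+$.

\begin{prop}\label{PD}
Let $\lambda>0$. If $z=e^{i\theta}$, then
\begin{multline}\label{dec1}
e^{-z\psi(\lambda)}=e^{-zV(\infty)}e^{-zb\lambda}
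+\int_0^\infty ze^{-zV(x)}e^{-z\varphi'(x)\lambda}\Big(1-\frac\lambda x\Big)k\Big(\frac{z\lambda}x\Big)V'(x)\,dx\\
+\int_0^\infty R_x(\lambda/x)\,\frac{dx}x,
\end{multline}
where $R_x(\zeta)=\chi(z\zeta)\big(e^{-z\psi(x\zeta)}-e^{-z\ell_x(x\zeta)}\big)$. For any $z\in\C_+$,
\begin{equation}\label{dec2}
e^{-z\psi(\lambda)}=e^{-z\varphi(\infty)}+\int_0^\infty ze^{-z\varphi(x)}k(\lambda/x)\varphi'(x)\,dx+\int_0^\infty\widetilde R_x(\lambda/x)\,\frac{dx}x,
\end{equation}
where $\widetilde R_x(\zeta)=\chi(\zeta)\big(e^{-z\psi(x\zeta)}-e^{-z\varphi(x)}\big)$.
\end{prop}

\begin{proof}
The function
\[
x\mapsto e^{-z\psi(\lambda)}+\big(e^{-z\ell_x(\lambda)}-e^{-z\psi(\lambda)}\big)k(z\lambda/x)
\]
tends to $e^{-z\psi(\lambda)}$ as $x\to0$ and to $e^{-zV(\infty)}e^{-zb\lambda}$ as $x\to\infty$. Integrate its derivative, using \eqref{vpq} and $x\partial_x[k(z\lambda/x)]=\chi(z\lambda/x)$. This gives \eqref{dec1}, and both integrals converge absolutely. For \eqref{dec2}, replace $\ell_x(\lambda)$ by $\varphi(x)$ and $k(z\lambda/x)$ by $k(\lambda/x)$.
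\end{proof}

On the boundary rays we remove a linear phase from $R_x$. For $z=e^{i\theta}$, $\zeta=re^{\pm i\omega}$ and $\tau\in[0,1]$, put
\[
E_\tau=zv+p\re(z\zeta)+\tau zD_x(\zeta),\qquad Q_\pm(r)=e^{ip\im(z\zeta)}R_x(\zeta).
\]
By \eqref{rays}, $\im(z\zeta)$ is a multiple of $r$. Since $\ell_x(x\zeta)=v+p\zeta$, we have
\begin{equation}\label{Q}
Q_\pm=\chi(z\zeta)\big(e^{-E_1}-e^{-E_0}\big)=-z\chi(z\zeta)D_x(\zeta)\int_0^1e^{-E_\tau}\,d\tau .
\end{equation}
The number $\re E_\tau$ is a convex combination of the two real parts in Lemma \ref{LR}(iii). Hence, by Lemmas \ref{LD} and \ref{LR},
\begin{equation}\label{E}
\re E_\tau\gtrsim\delta_\pm\jb r^{-2},\qquad
|\Theta^jE_\tau|\lesssim\big((\sin\theta)^{-j-1}q+\delta_\pm\big)\jb r^{j+2},\quad j\ge1 .
\end{equation}
Lower bounds of this kind will be used through the elementary implication
\begin{equation}\label{damp}
\re E\gtrsim\delta\jb r^{-l}\quad\Longrightarrow\quad|e^{-E}|\lesssim(1+\delta)^{-m}\jb r^{lm},
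\end{equation}
valid for $\delta\ge0$ and any fixed $l,m\ge0$.

\section{Preliminaries on functional calculi}\label{S4}

For a finite complex measure $\rho$ on $\overline\Sigma_\theta$ let $\widehat\rho(\lambda)=\int e^{-\lambda w}\rho(dw)$, $\lambda>0$. These functions form a Banach algebra $\mathcal A_\theta$ with the quotient norm
\[
\|g\|_\theta=\inf\{|\rho|(\overline\Sigma_\theta):\ \widehat\rho=g\}.
\]
The norm is invariant under dilations of $\lambda$, and it does not increase with $\theta$. The representing measure is far from unique, so the following fact is needed.

\begin{lemma}\label{LC}
Suppose that $M_A(1/\cos\theta)<\infty$. Then
\[
\widehat\rho(A)f:=\int e^{-wA}f\,\rho(dw),\qquad f\in X,
\]
defines an algebra homomorphism from $\mathcal A_\theta$ into the bounded operators on $X$. Its norm is at most $M_A(1/\cos\theta)$.
\end{lemma}

\begin{proof}
It suffices to show that $\widehat\rho=0$ implies $\int F\,d\rho=0$ for $F(w)=e^{-wA}f$. The function $\zeta\mapsto\int(w-\zeta)^{-1}\rho(dw)$ is holomorphic on the connected set $\C\setminus\overline\Sigma_\theta$. For $\zeta<0$ it equals $\int_0^\infty e^{\lambda\zeta}\widehat\rho(\lambda)\,d\lambda=0$, so it vanishes identically. For small $\varepsilon>0$, the function $F_\varepsilon(w)=F(w+2\varepsilon)(1+\varepsilon w)^{-2}$ is given on $\overline\Sigma_\theta$ by its Cauchy integral over the boundary of $\Sigma_\theta-\varepsilon$. Fubini's theorem yields $\int F_\varepsilon\,d\rho=0$. Now let $\varepsilon\to0$.
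\end{proof}

The norm estimates in the next lemma are forms of the Carlson--Beurling inequality.

\begin{lemma}\label{LF}
Let $R$ be holomorphic near $\overline\Sigma_\omega\setminus\{0\}$, with $R(\zeta)=O(\jb\zeta^{-2})$ on that set. Then for $\lambda>0$,
\begin{equation}\label{F}
R(\lambda)=\sum_\pm\int_0^\infty\rho_\pm(\sigma)e^{-\sigma z_\pm\lambda}\,d\sigma,\qquad
\rho_\pm(\sigma)=\frac1{2\pi}\int_0^\infty R(re^{\pm i\omega})e^{\pm i\sigma r}\,dr .
\end{equation}
Suppose in addition that, for some $p_\pm\in\R$, $B\ge0$ and $\Lambda\ge1$,
\[
\big|\Theta^j\big(e^{ip_\pm r}R(re^{\pm i\omega})\big)\big|\le B\Lambda^j\jb r^{-3},\qquad j=0,1,2 .
\]
Then $\|\rho_\pm\|_{L^1}\lesssim B\Lambda^{1/2}$. If $p_\pm=0$, then also $\int_0^\infty(1+\sigma)^{1/2}|\rho_\pm(\sigma)|\,d\sigma\lesssim B\Lambda$.
\end{lemma}

\begin{proof}
In Cauchy's formula over $\partial\Sigma_\omega$ substitute
\[
(\lambda-\zeta)^{-1}=z_\pm\int_0^\infty e^{-\sigma z_\pm(\lambda-\zeta)}\,d\sigma,\qquad\zeta=re^{\pm i\omega}.
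\]
Together with \eqref{rays} this gives \eqref{F}.

Let $Q(r)=e^{ip_\pm r}R(re^{\pm i\omega})$, extended by zero to $r\le0$. Then $Q\in H^2(\R)$, $\|Q\|_2\lesssim B$ and $\|Q''\|_2\lesssim B\Lambda^2$. By the Cauchy--Schwarz inequality and Plancherel's theorem, its Fourier transform satisfies
\[
\int_\R(1+|y|/\Lambda)\,|\mathcal FQ(y)|\,dy\lesssim\Lambda^{1/2}\big\|(1+|y|/\Lambda)^2\mathcal FQ\big\|_2\lesssim B\Lambda^{1/2}.
\]
Up to a constant factor and a reflection, $\rho_\pm$ is a translate of $\mathcal FQ$, and there is no translation if $p_\pm=0$. Both bounds follow, since $(1+\sigma)^{1/2}\le\Lambda^{1/2}(1+\sigma/\Lambda)$.
\end{proof}

When Lemma \ref{LF} is applied to $R_x$ or $\widetilde R_x$, the densities in \eqref{F} depend continuously on $x$. The resulting measures may therefore be integrated with respect to $x$.

\section{Main results: the norm estimates}\label{S5}

Theorem \ref{T1} rests on two scalar statements. The first one provides a measure with a sharp weighted bound.

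\begin{prop}\label{PG}
Let $z\in\C_+$, $N=\kappa(z)$ and $\cos\theta=1/(2N)$. There is a measure $\rho$ on $\overline\Sigma_\theta$ such that $\widehat\rho=e^{-z\psi}$ and $\int\kappa(w)^{1/2}\,|\rho|(dw)\lesssim N$.
\end{prop}

\begin{proof}
Replacing $\psi$ by $|z|\psi$, we may assume that $|z|=1$. We use \eqref{dec2}. Its first two terms are the transform of a measure on $[0,\infty)$, where $\kappa=1$. The total variation of this measure is
\[
\lesssim1+\int_0^\infty e^{-\varphi(x)/N}\varphi'(x)\,dx\le1+N .
\]

Since $\sin\omega=1/(2N)\le1/2$, we have
\[
\cos(|\arg z|+\omega)\ge N^{-1}\cos\omega-\sin\omega\ge1/(3N).
\]
For $\zeta\in\overline\Sigma_\omega$ with $|\zeta|=r>0$, preservation of sectors now gives
\[
\re(z\psi(x\zeta))\ge\frac{|\psi(x\zeta)|}{3N}\ge\frac{\varphi(xr/2)}{3N}\gtrsim\frac{\varphi(x)}{N\jb r}.
\]
Put $\widetilde D(\zeta)=\psi(x\zeta)-\varphi(x)=D_x(\zeta)+p(\zeta-1)$. As $\theta\ge\pi/3$ and $q\le2p$, Lemma \ref{LD} shows that $|\Theta^j\widetilde D|\lesssim p\jb r^4$ for $j\le2$. With $\widetilde E_\tau=z\varphi(x)+\tau z\widetilde D$ we have $\re\widetilde E_\tau\gtrsim\varphi(x)/(N\jb r)$ and
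\[
\widetilde R_x=\chi\big(e^{-\widetilde E_1}-e^{-\widetilde E_0}\big)=-z\chi\widetilde D\int_0^1e^{-\widetilde E_\tau}\,d\tau .
\]
Differentiate the first expression if $p\ge1$ and the second if $p<1$, and apply \eqref{chi} and \eqref{damp}. It follows that $(1+\zeta)\widetilde R_x(\zeta)$ satisfies the assumptions of Lemma \ref{LF} with
\[
p_\pm=0,\qquad B\lesssim\min\{p,1\}(1+\varphi(x)/N)^{-2},\qquad\Lambda=1+p .
\]
The corresponding densities thus obey
\[
\int_0^\infty(1+\sigma)^{1/2}|\rho_\pm(\sigma)|\,d\sigma\lesssim p\,(1+\varphi(x)/N)^{-2}.
\]

Division by $1+\zeta$ amounts to convolution with $e^{-u}\,du$ on $(0,\infty)$. Since $\kappa(\sigma z_\pm+u)\le(1+\sigma)(1+1/u)$, the function $\widetilde R_x$ is the transform of a measure $\rho_x$ on $\overline\Sigma_\theta$ with
\[
\int\kappa^{1/2}\,d|\rho_x|\lesssim p\,(1+\varphi(x)/N)^{-2}.
\]
Dilations do not change $\kappa$. Hence the last term of \eqref{dec2} contributes at most a constant times $\int_0^\infty(1+\varphi(x)/N)^{-2}\varphi'(x)\,dx\le N$.
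\end{proof}

The second statement concerns the boundary of the sector. There the drift gives no damping, and we need the tangent lines.

\begin{prop}\label{PC}
For all $\theta\in(0,\pi/2)$ and $z=e^{i\theta}$ one has $\|e^{-z\psi}\|_\theta\lesssim1/\cos\theta$.
\end{prop}

\begin{proof}
The function $e^{-z\varphi'(x)\lambda}$ is the transform of a unit mass in $\overline\Sigma_\theta$, and $\|(1-\zeta)k(z\zeta)\|_\theta\lesssim1$. So the first two terms of \eqref{dec1} have norm
\begin{equation}\label{model}
\lesssim1+\int_0^\infty e^{-V(x)\cos\theta}V'(x)\,dx\lesssim1/\cos\theta .
\end{equation}
It remains to deal with the terms $R_x$.

\emph{Case $\theta\ge\pi/4$.} Here $\delta_\pm\ge v\cos\theta$, and powers of $\sin\theta$ are harmless. Use the first expression in \eqref{Q} if $q\ge1$ and the second if $q<1$. By \eqref{E}, \eqref{damp} with $m=4$, and Lemma \ref{LD},
\begin{equation}\label{Qest}
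|\Theta^jQ_\pm|\lesssim\min\{q,1\}(1+q)^j(1+v\cos\theta)^{-2}\jb r^{-3},\qquad j\le2 .
\end{equation}
Lemma \ref{LF} gives $\|R_x\|_\theta\lesssim q(1+v\cos\theta)^{-2}$. Since $q\,dx/x=dV(x)$, the last term of \eqref{dec1} has norm $\lesssim1/\cos\theta$.

\emph{Case $\theta<\pi/4$.} The same argument would give a constant depending on $\theta$. To avoid this we split off the large jumps. As $|e^{-za}|\le1$, we may assume that $a=0$. If $\mu_1$ is a positive measure of mass at most $\theta^{-2}$ and $\psi_1(\lambda)=\int(1-e^{-s\lambda})\mu_1(ds)$, then the exponential series gives
\begin{equation}\label{poisson}
\|e^{-z\psi_1}\|_\theta\le\exp\big(\theta^{-2}(1-\cos\theta)\big)\le e^{1/2}.
\end{equation}
This settles the case $\mu((0,\infty))\le\theta^{-2}$. Otherwise, after a dilation, we may assume that
\[
\int\min\{s^2,1\}\,\mu(ds)=\theta^{-2}.
\]
Let $\mu_1$ be the restriction of $\mu$ to $(1,\infty)$, and put $\psi_0=\psi-\psi_1$. Apply \eqref{dec1} to $\psi_0$ and multiply by $e^{-z\psi_1}$. For the rest of the proof, $v,p,q,\delta_\pm,D_x,E_\tau,Q_\pm$ and $R_x$ refer to $\psi_0$. In view of \eqref{model} and \eqref{poisson}, it suffices to prove that
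\begin{equation}\label{claim}
\|e^{-z\psi_1(x\,\cdot)}R_x\|_\theta\lesssim q(1+v)^{-2},\qquad x>0 .
\end{equation}

Let first $x\le\theta^{1/4}$. The L\'evy measure of $\psi_0$ is carried by $(0,1/x]$, so Lemma \ref{LD} and \eqref{E} hold without powers of $\sin\theta$. If $r\le1/x$, then Lemma \ref{LR}(ii) gives $\re(z\psi_0(x\zeta))\gtrsim vr^2$, while $\re(z\ell_x(x\zeta))\gtrsim v$. If $r>1/x$, then $\theta\ge r^{-4}$, and so $\delta_\pm\gtrsim vr^{-4}$. Together with \eqref{E} this shows that
\[
\re E_\tau\gtrsim(v+\delta_\pm)\jb r^{-6},\qquad r>0 .
\]
Hence \eqref{Qest} holds again, and \eqref{claim} follows from Lemma \ref{LF} and \eqref{poisson}.

Now let $x>\theta^{1/4}$, and put $\bar v=\int(sx)^2(1+sx)^{-2}\mu(ds)\ge v$. Our normalization gives $\bar v\gtrsim\min\{x^2,1\}\theta^{-2}\ge\theta^{-3/2}$. Thus $\theta^{-1}\lesssim\bar v^{2/3}$. Let $\bar E_\tau=E_\tau+z\psi_1(x\zeta)$. By Lemma \ref{LR}(iii), applied also to $\psi_1$,
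\[
\re\bar E_\tau\gtrsim(\delta_\pm+\theta\bar v)\jb r^{-2}\gtrsim(\delta_\pm+\bar v^{1/3})\jb r^{-2}.
\]
For $j\le2$ we have $|\Theta^j[\psi_1(x\zeta)]|\lesssim\theta^{-j-2}$ and $|\Theta^jD_x|\lesssim q\,\bar v^2\jb r^4$. Therefore $|\Theta^j\bar E_\tau|\lesssim(\bar v^3+\delta_\pm)\jb r^4$ for $j=1,2$. The second expression in \eqref{Q} and \eqref{damp} with $m=30$ now give
\[
\big|\Theta^j\big(e^{-z\psi_1(x\zeta)}Q_\pm\big)\big|\lesssim q\,\bar v^{-2}\jb r^{-3},\qquad j\le2 .
\]
Since $\bar v\gtrsim1+v$, Lemma \ref{LF} with $\Lambda=1$ yields \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $N=1$, \eqref{closed} follows from \eqref{bochner}. Let $N=1/\cos\theta>1$ and $M_A(N)<\infty$. If $z\in\overline\Sigma_\theta$ is not real, apply Proposition \ref{PC} to $|z|\psi$ and the angle $|\arg z|$, taking conjugates if necessary. For $z\ge0$ use the law of $S_z$. In either case $\|e^{-z\psi}\|_\theta\lesssim N$.

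The map $z\mapsto e^{-z\psi}$ from $\Sigma_\theta$ to $\mathcal A_\theta$ is thus bounded. It becomes holomorphic after composition with each point evaluation, and these functionals separate points of $\mathcal A_\theta$. Hence it is holomorphic, by \cite[Theorem A.7]{ABHN}.

By Lemma \ref{LC}, $\Psi(z)=(e^{-z\psi})(A)$ is holomorphic in $\Sigma_\theta$ and bounded by $CNM_A(N)$. For $z>0$ it coincides with $e^{-z\psi(A)}$ by \eqref{bochner}. This proves \eqref{closed}. If $z\in\partial\Sigma_\theta$, we let $\varepsilon\to0+$ in $\Psi(z)\Psi(\varepsilon)=\Psi(z+\varepsilon)$. We conclude that
\begin{equation}\label{ident}
e^{-z\psi(A)}=(e^{-z\psi})(A),\qquad z\in\overline\Sigma_\theta .
\end{equation}

Finally, suppose that $M_A(2N)<\infty$ and $\kappa(z)\le N$. By \eqref{ident}, used for the larger sector, and Proposition \ref{PG},
\[
\|e^{-z\psi(A)}\|\le\int M_A(\kappa(w))\,|\rho|(dw)\lesssim N\sup_{1\le K\le2N}\frac{M_A(K)}{\sqrt K}.
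\]
This is \eqref{growth}.
\end{proof}

\section{Optimality of the estimates}\label{S6}

The factor $\sqrt K$ has the same origin as the growth of the Wiener norm of $e^{iK\phi}$ for a nonlinear phase $\phi$, see \cite{Ka}. We use van der Corput's lemma \cite[Chapter VIII]{St}: if $\phi$ is real and $|\phi''|\ge K$ on an interval, then over that interval
\[
\Big|\int e^{i\phi}g\Big|\lesssim K^{-1/2}\Big(\sup|g|+\int|g'|\Big).
\]
In this section constants may depend on $L$ and $M(1)$.

\begin{proof}[Proof of Theorem \ref{T2}]
For $g\in C_c^\infty(0,\infty)$ let $\widehat g(w)=\int_0^\infty e^{-w\lambda}g(\lambda)\,d\lambda$. Let $X$ be the closure of the set of these functions in the space of holomorphic functions on $\C_+$ with the norm
\[
\|f\|=\sup_{w\in\C_+}|f(w)|/M(\kappa(w)).
\]
Define $e^{-w'A}f=f(\cdot+w')$. Since $M(\kappa(w+w'))\le M(\kappa(w))M(\kappa(w'))$, we have $\|e^{-w'A}\|\le M(\kappa(w'))$. The shift multiplies $g$ by $e^{-w'\lambda}$, and $\|\widehat g\|\le\|g\|_{L^1}$. So this is a $C_0$-semigroup, holomorphic in $\C_+$, with $M_A\le M$.

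By \eqref{bochner} and analytic continuation, $e^{-z\psi(A)}\widehat g$ is the transform of $e^{-z\psi}g$ for every $z\in\C_+$. Evaluating it at $w\to0+$, we obtain
\begin{equation}\label{test}
\Big|\int_0^\infty e^{-z\psi(\lambda)}g(\lambda)\,d\lambda\Big|\le M(1)\,\|e^{-z\psi(A)}\|\,\|\widehat g\| .
\end{equation}

Because $M$ is doubling and $M_{\psi(A)}\ge1$, it is enough to show that $M_{\psi(A)}(N)\gtrsim NM(K)/\sqrt K$ for $N\ge2$ and $1\le K\le N$. Put $\varepsilon=2K/N$ and $z=\varepsilon+iK$, so that $\kappa(z)\le N$. Choose a smooth function $0\le\eta\le1$ supported in $[1,4+1/\varepsilon]$ and equal to $1$ on $[2,3+1/\varepsilon]$, with derivatives bounded independently of $\varepsilon$. Let
\[
g(\lambda)=\eta(\log(1+\lambda))\,(1+\lambda)^{iK-1}.
\]
The left-hand side of \eqref{test} equals $\int\eta(u)e^{-\varepsilon u}\,du\gtrsim N/K$. We claim that for each fixed integer $m\ge0$,
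\begin{equation}\label{osc}
|\widehat g(w)|\lesssim K^{-1/2}\big(1+K/\kappa(w)\big)^{-m},\qquad w\in\C_+ .
\end{equation}
For $m\ge\log_2L$ we have $M(K)\le L(1+K/\kappa(w))^mM(\kappa(w))$. So \eqref{osc} gives $\|\widehat g\|\lesssim K^{-1/2}/M(K)$, and \eqref{test} finishes the proof.

To prove \eqref{osc}, write
\[
\widehat g(w)=\int\eta(u)e^{\Phi(u)}\,du,\qquad\Phi(u)=iKu-w(e^u-1).
\]
Let $\eta_0$ be a translate of a fixed smooth function, equal to $1$ where $K/2\le|w|e^u\le2K$ and supported where $K/4\le|w|e^u\le4K$.

On the support of $\eta(1-\eta_0)$ we have $|\Phi'|\ge(K+|w|e^u)/3$ and $|e^\Phi|\le1$. Also $\Phi^{(j)}=-we^u$ for $j\ge2$. Integrate by parts $m+1$ times. Each resulting term contains either a derivative of $\eta(1-\eta_0)$, which is bounded in $L^1$, or a factor $we^u/\Phi'$. This part of the integral is therefore
\[
\lesssim K^{-m-1}+\int_\R\frac{|w|e^u\,du}{(K+|w|e^u)^{m+2}}\lesssim K^{-m-1}.
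\]

The support of $\eta\eta_0$ has length at most $\log16$. On it, $|e^\Phi|$ is decreasing and at most $e^{-K/(8\kappa(w))}$. If $\kappa(w)\le2$, the trivial estimate gives $O(e^{-K/16})$. If $\kappa(w)>2$, then $|\im\Phi''|\gtrsim K$ there, and van der Corput's lemma gives $O(K^{-1/2}e^{-K/(8\kappa(w))})$. This proves \eqref{osc}.
\end{proof}

\begin{remark}\label{R1}
On the same space, \emph{every} non-affine Bernstein function $\psi$ satisfies $M_{\psi(A)}(N)\ge c_\psi\sqrt N\,M(N)$. Indeed, $\psi'>0$ and $\psi''<0$ on $[1,2]$. For $N\ge2$ take $z=2+iN$ and $g=\eta e^{iN\psi}$, with a fixed nonzero $\eta\ge0$ in $C_c^\infty(1,2)$. Then \eqref{osc} holds with $K=N$ and constants depending on $\psi$: integrate by parts if $|w|/N$ is small or large, and use van der Corput's lemma otherwise. Now apply \eqref{test}.

The same $g$ shows that \eqref{scalarpath} fails for $\theta=\pi/2$ and non-affine $\psi$. It would imply that
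\[
\int\eta=\int e^{-iN\psi}g=\int_\Omega\widehat g(\gamma_\xi(N))\,P(d\xi)=O(N^{-1/2}),\qquad N\to\infty .
\]
\end{remark}

\section{Bochner's formula in complex time}\label{S7}

In this section $\theta$ is fixed, $z=z_+$, and constants may depend on $\theta$. Call a function of $(t,\lambda)$ \emph{representable} if it equals the right-hand side of \eqref{scalarpath} with $|P|(\Omega)\lesssim1$. A sum of a bounded number of representable functions is representable.

Order $(0,\infty)^2$ by setting $(t,s)\preceq(t',s')$ if $t\le t'$ and $s\ge s'$. For a function $h$ on this set, let $\Var h$ be the supremum of $\sum_j|h(Y_{j+1})-h(Y_j)|$ over all finite chains $Y_1\preceq Y_2\preceq\dots$. Up to a reflection this is the variation of Arzel\`a. The Jordan decomposition in the next proof is classical, see \cite{CA}.

\begin{lemma}\label{LA}
If $\sup|h|+\Var h\lesssim1$, then $\int_0^\infty h(t,s)\,z_\pm\lambda e^{-sz_\pm\lambda}\,ds$ is representable.
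\end{lemma}

\begin{proof}
We may assume that $h$ is real. Let $B=\sup|h|+\Var h$, and let $G_0(Y)$ be the supremum of the above sums over chains ending at $Y$. Then $G_0+B$ and $G_0+B-h$ take values in $[0,3B]$, and both are nondecreasing in $t$ and nonincreasing in $s$. Let $G$ be either of them, and put $s_u(t)=\sup\{s:G(t,s)>u\}$, with $\sup\emptyset=0$. Then $s_u(t)$ is nondecreasing in $t$ and monotone in $u$. By Fubini's theorem,
\[
\int_0^\infty G(t,s)\,z_\pm\lambda e^{-sz_\pm\lambda}\,ds=\int_0^{3B}\big(1-e^{-\lambda z_\pm s_u(t)}\big)\,du .
\]
The constant $1$ corresponds to the clock $\gamma\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Formula \eqref{path} follows from \eqref{scalarpath}, Lemma \ref{LC} and \eqref{ident}. To prove \eqref{scalarpath}, apply \eqref{dec1} to $t\psi$. The symbols $V$ and $\varphi$ still refer to $\psi$, while now
\[
v=tV(x),\qquad p=tx\varphi'(x),\qquad q=txV'(x),
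\]
and $D_x,E_\tau,Q_\pm,R_x,\delta_\pm$ are those of $t\psi$.

\emph{Step 1: the main terms.} Write $(1-\zeta)k(z\zeta)=\int_0^\infty e^{-sz\zeta}\rho(s)\,ds$, where $\|\rho\|_{L^1}\lesssim1$ and $\int\rho=1$. For $u>0$ let
\[
x_u(t)=\sup\{x>0:\ tV(x)<u\}\in[0,\infty].
\]
The substitution $u=tV(x)$ turns the sum of the first two terms of \eqref{dec1} into
\[
\int_0^\infty\!\!\int_0^\infty\exp\Big(-\lambda z\Big[t\varphi'(x_u(t))+\frac s{x_u(t)}\Big]\Big)\,ze^{-zu}\rho(s)\,ds\,du .
\]
Here the bracket equals $\infty$ for $u\le ta$. It equals $tb$ for $u>tV(\infty)$, which accounts for the first term of \eqref{dec1}. Since $x_u$ and $\varphi'$ are nonincreasing, the bracket is nondecreasing in $t$. So this sum is representable.

If $\mu=0$, then $R_x=0$ and we are done. From now on $\mu\ne0$, so that $V>0$.

\emph{Step 2: the kernels of the remainder.} Fix $x$. We have $t\partial_tE_\tau=E_\tau$ and $t\partial_tD_x=D_x$. As $\theta$ is fixed, $\delta_+$ is comparable to $v$ and $\delta_-$ to $v+p$. Recall that $q\le2v$. The second expression in \eqref{Q}, together with \eqref{E}, \eqref{damp} and Lemma \ref{LD}, gives
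\[
|(t\partial_t)^l\Theta^jQ_\pm|\lesssim q\,(1+\delta_\pm)^{-20}\jb r^{-20},\qquad l\le1,\quad j\le4 .
\]
Consequently $R_x(re^{-i\omega})=e^{ipr\cos2\theta}Q_-(r)$ satisfies the same bounds with both exponents $-20$ replaced by $-15$. Define
\[
H_+(t,y)=\frac1{2\pi i}\int_0^\infty Q_+(r)e^{iyr}\,\frac{dr}r,\qquad
H_-(t,\sigma)=-\frac1{2\pi i}\int_0^\infty R_x(re^{-i\omega})e^{-i\sigma r}\,\frac{dr}r .
\]
Four integrations by parts show that, for $l\le1$, $j\le2$ and $\sigma\ge0$,
\begin{align*}
|(t\partial_t)^l\partial_y^jH_+(t,y)|&\lesssim q\,(1+v)^{-4}(1+|y|)^{-4},\\
|(t\partial_t)^l\partial_\sigma^jH_-(t,\sigma)|&\lesssim q\,(1+v+p)^{-8}(1+\sigma)^{-4}.
\end{align*}

From now on $y=\sigma-p$. Put
\begin{align*}
h_{x,+}(t,\sigma)&=H_+(t,y)+H_-(t,0)e^{-\sigma z_+},\\
h_{x,-}(t,\sigma)&=H_-(t,\sigma)-H_-(t,0)e^{-\sigma z_-}.
\end{align*}
Cauchy's theorem for $R_x(\zeta)/\zeta$ says that $H_+(t,-p)+H_-(t,0)=0$. Hence $h_{x,\pm}(t,0)=0$. Formula \eqref{F} for $R_x(\zeta)/\zeta$ gives
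\begin{equation}\label{Rh}
R_x(\lambda)=\sum_\pm\int_0^\infty h_{x,\pm}(t,\sigma)\,z_\pm\lambda e^{-\sigma z_\pm\lambda}\,d\sigma .
\end{equation}
Indeed, the two exponential corrections contribute $\pm H_-(t,0)\lambda/(1+\lambda)$ and cancel.

Let $h_x$ be either of $h_{x,\pm}$, and set
\[
U(x)=\frac{xV'(x)}{V(x)},\qquad W=U(x)\,v\,(1+v)^{-4}(1+|y|)^{-4}.
\]
We have $q=U(x)v$ and $1+|y|\le(1+p)(1+\sigma)$. Therefore $h_x=F_1(t,y)+F_2(t,\sigma)$, where $F_1$, $F_2$ and their derivatives of the orders listed above are $O(W)$.

Along a curve on which $t$ increases and $\sigma$ decreases, $p$ increases. So $y$ decreases and $|d\sigma|\le|dy|$. Thus on such a curve
\begin{equation}\label{d1}
|dh_x|\lesssim W\,(|dy|+dt/t).
\end{equation}
For $\sigma\le1$ there is a second estimate. The function $t\partial_t[h_x(t,\sigma)]$ vanishes at $\sigma=0$, and its derivative in $\sigma$ is $O((1+p)W)$. Moreover, $1+|y|$ is comparable to $1+p$ for $0\le\sigma\le1$. Hence
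\begin{equation}\label{d2}
|dh_x|\lesssim W\,\big(|d\sigma|+\sigma(1+|y|)\,dt/t\big),\qquad\sigma\le1 .
\end{equation}

\emph{Step 3: summation over $x$.} Put $\sigma=sx$ and
\[
h_\pm(t,s)=\int_0^\infty h_{x,\pm}(t,sx)\,\frac{dx}x .
\]
Since $|h_x|\lesssim U(x)\jb v^{-1}$ and $U(x)\,dx/x=dV/V$, the integral converges absolutely and $|h_\pm|\lesssim1$. By \eqref{Rh}, the last term of \eqref{dec1} equals
\[
\sum_\pm\int_0^\infty h_\pm(t,s)\,z_\pm\lambda e^{-sz_\pm\lambda}\,ds .
\]
In view of Lemma \ref{LA}, it remains to prove that $\Var h_\pm\lesssim1$.

Join the points of a given chain by segments, and prolong the curve, with $s$ constant, to $t=0$ and to $t=\infty$. Along the resulting curve $\Gamma$ the quantity $\varphi(1/s)$ is nondecreasing. So $\nu=t\varphi(1/s)$ increases continuously from $0$ to $\infty$. Let $t_*$ be the value of $t$ at a point of $\Gamma$ where $\nu=1/2$. It does not depend on $x$.

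Before that point, $\nu\le t/(2t_*)\le1/2$. Concavity and monotonicity of $\varphi$ give
\[
v+p=t\varphi(x)\le\nu\max\{1,\sigma\}.
\]
Hence $p\le(1+\sigma)/2$, so $\sigma\le1+2|y|$, and therefore
\[
v\le(t/t_*)(1+|y|),\qquad t\le t_* .
\]
After that point, $\nu\ge t/(2t_*)$ and $t\ge t_*$. The graph of $\varphi$ lies below its tangent at $x$, so $\nu\le v+p/\sigma\le1+v+|y|/\sigma$. Thus
\[
t/t_*\le2(1+v)(1+|y|)/\min\{\sigma,1\}.
\]
Using the square root of the relevant inequality, we find that on all of $\Gamma$,
\[
W\lesssim U(x)\,\jb{t/t_*}^{-1/2}\jb v^{-1/2}(1+|y|)^{-7/2}\min\{\sigma,1\}^{-1/2}.
\]
Since $\jb{t_*V(x)}\le\jb{t/t_*}\jb v$, it follows that
\[
W\lesssim U(x)\,\jb{t_*V(x)}^{-1/4}\jb v^{-1/4}(1+|y|)^{-7/2}\min\{\sigma,1\}^{-1/2}.
\]

Now apply \eqref{d1} where $\sigma\ge1$ and \eqref{d2} where $\sigma<1$. The variables $y$, $\sigma$ and $v$ are monotone along $\Gamma$, and $dt/t=dv/v$. We obtain
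\begin{align*}
\int_\Gamma|dh_x|&\lesssim\frac{U(x)}{\jb{t_*V(x)}^{1/4}}\Big(\int_\R\frac{dy}{(1+|y|)^2}+\int_0^1\frac{d\sigma}{\sqrt\sigma}+\int_0^\infty\frac{dv}{v\jb v^{1/4}}\Big)\\
&\lesssim\frac{U(x)}{\jb{t_*V(x)}^{1/4}} .
\end{align*}
The integral of the last expression against $dx/x$ is at most $\int_0^\infty\jb u^{-1/4}\,du/u<\infty$. Hence $\Var h_\pm\lesssim1$, and the proof is complete.
\end{proof}

Applying a seminorm under the integral sign in \eqref{path} gives a transfer principle whose constant does not depend on the number of times involved.

\begin{cor}\label{C2}
Let $\theta\in(0,\pi/2)$ and $M_A(1/\cos\theta)<\infty$, and let $\psi$ be a Bernstein function. Let $\mathcal N$ be a continuous seminorm on $X^m$. If $f_1,\dots,f_m\in X$ and $0<t_1\le\dots\le t_m$, then
\[
\mathcal N\big((e^{-t_je^{i\theta}\psi(A)}f_j)_{j=1}^m\big)\le C(\theta)\sup\mathcal N\big((e^{-s_je^{\pm i\theta}A}f_j)_{j=1}^m\big).
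\]
The supremum is taken over the two signs and all $0\le s_1\le\dots\le s_m\le\infty$.
\end{cor}

For example, let $1\le\beta<\infty$. For $F:(0,\infty)\to X$ put
\[
\|F\|_{(\beta)}=\sup_{t>0}\|F(t)\|+\sup_{t_1<t_2<\dots}\Big(\sum_j\|F(t_{j+1})-F(t_j)\|^\beta\Big)^{1/\beta}.
\]
A jump of a clock to $\infty$ adds at most $\sup_t\|F(t)\|$ to the variation. Hence, for every $f\in X$,
\[
\big\|t\mapsto e^{-te^{i\theta}\psi(A)}f\big\|_{(\beta)}\le2C(\theta)\max_\pm\big\|t\mapsto e^{-te^{\pm i\theta}A}f\big\|_{(\beta)}.
\]
When $X$ is a Lebesgue space, the same argument transfers pointwise maximal and variation inequalities from the two boundary rays to the subordinate semigroup on those rays.

\end{document}
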